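\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{condition}{Condition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\mse}{\mathsf{mse}}
\newcommand{\ham}{\mathsf{ham}}
\newcommand{\ov}{\mathsf{ov}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\TML}{T_{\mathrm{ML}}}

\title{Optimal Recovery of a Planted Spanning Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The planted spanning tree problem is a relative of planted matching: A uniformly random spanning tree is hidden in a complete graph whose edge weights follow one law on the tree and another law off it, and the task is to recover as much of the tree as possible. Earlier work computed the overlap of the maximum likelihood tree for particular weights, but the best achievable performance was not known. We determine it for general weight laws. The optimal mean squared error, Hamming error and overlap converge to limits that depend only on the law of the normalized likelihood ratio of a planted edge. The first two are expressed through the unique solution of a distributional fixed-point equation, and the third through an explicit branching tree. Belief propagation attains all three, and we prove matching converse bounds for all estimators. Maximum likelihood is strictly suboptimal at every parameter value of the exponential and Bernoulli models. In contrast with planted matching, there is no phase transition: the optimal mean squared error is a real-analytic function of the signal strength.
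\end{abstract}

\section{Introduction}

Many inference tasks ask for a sparse structure that is observed only through noisy scores on pairs of objects. Examples are the correspondence between particles in two images \cite{chertkov} and the order of the fragments of a genome \cite{bagaria}. In the planted model of such a task, a subgraph is hidden in a complete graph, and its edges receive weights from a different law than the other edges. When the subgraph cannot be recovered in full, the basic question is how much of it the best estimator recovers.

Planted matching is the most studied case. A line of work has predicted its recovery threshold by the cavity method \cite{ssz}, computed the overlap of the minimum-weight matching for exponential weights \cite{mmx21}, and established a sharp threshold for almost-exact recovery with a transition of infinite order \cite{dwxy}. There are related results for Hamiltonian cycles \cite{bagaria} and for $k$-factors \cite{gaudio}.

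For spanning trees, Moharrami, Moore and Xu \cite{mmx25} found the limiting overlap of the minimum spanning tree, which is the maximum likelihood estimator for exponential weights. They observed that this overlap has no phase transition. Chen, Dhara and Lonkar \cite{cdl} considered a tree planted in a sparse Erd\H{o}s--R\'enyi graph and found the overlap of maximum likelihood with random tie-breaking. Hou and Liu \cite{houliu} showed, under a regularity assumption, that almost-exact recovery sets in when the divergence between the two weight laws is $(1+o(1))\log n$. The models of \cite{mmx25,cdl} lie inside this window. Another work studied the detection problem \cite{abalrs}. To our knowledge, the optimal error in the models of \cite{mmx25,cdl} has remained open, as has the question of whether maximum likelihood attains it.

Weighted random spanning trees are a closely related subject, since the posterior distribution is one of them. Their edge probabilities are given by electrical networks \cite{lp}. We borrow from this theory the idea of bounding these probabilities from one side by shorting distant vertices, and then forcing equality by counting edges \cite{blps,al,np}. Resistances in complete graphs with independent conductances were studied in \cite{gk}, and the corresponding spanning trees in \cite{makowiec,kusz}. In our setting the conductances are dependent through the hidden tree.

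We determine the optimal performance under three criteria, for every sequence of weight laws for which the likelihood ratio exists. We show that a local algorithm attains it, and that this algorithm strictly improves on the estimators of \cite{mmx25,cdl} in the exponential and Bernoulli models. We also prove that the absence of a phase transition is a property of the problem itself and not of one estimator.

\section{Model}

\subsection{Notation}

Sums over $e$ range over the edges of the complete graph $K_n$ on $\{1,\dots,n\}$, and $\|\cdot\|$ is the Euclidean norm of a vector indexed by edges. We write $\Rightarrow$ for weak convergence and $o_P(1)$ for a term that tends to zero in probability. The conductance of two conductors in series is
\[
h(x,y)=(1/x+1/y)^{-1},
\]
a continuous nondecreasing function on $[0,\infty]^2$.

\subsection{Planted Spanning Tree on a Weighted Complete Graph}

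Let $T$ be a uniformly random spanning tree of $K_n$, whose edges we call \emph{planted}. Let $P_n\ll Q_n$ be probability laws on a common space. Given $T$, the weights $W_e$ are independent, with law $P_n$ if $e\in T$ and law $Q_n$ otherwise. The \emph{conductance} of $e$ is
\[
c_e=\frac1n\,\frac{dP_n}{dQ_n}(W_e).
\]
Let $\pi_n$ be the law of $c_e$ on a planted edge. On an unplanted edge, $c_e$ then has law $\pi_n(dx)/(nx)$ on $(0,\infty)$, with the remaining mass at $0$.

\textbf{\underline{Problem setting:}} We observe $W$, we know $P_n$ and $Q_n$, and we want to estimate $T$. We consider three criteria, each normalized by $n-1$. The \emph{mean squared error} of a vector $q$ is $\frac1{n-1}\E\sum_e(q_e-\one\{e\in T\})^2$. The \emph{Hamming error} of an edge set $S$ is $\frac1{n-1}\E|S\triangle T|$. The \emph{overlap} of a spanning tree $S$, which is the criterion of \cite{mmx25,cdl}, is $\frac1{n-1}\E|S\cap T|$.

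\subsection{Algorithms}

\begin{itemize}
\item \textbf{Maximum likelihood estimation}: $\TML$ is the spanning tree built greedily in decreasing order of $c_e$, with ties broken by independent uniform labels.
\item \textbf{Bayes estimation}: Let $p_e=\Pr[e\in T\mid W]$. The optimal estimators for the three criteria are the vector $p$, the set $\{e:p_e>1/2\}$, and a maximum-weight spanning tree for the weights $p$.
\item \textbf{Belief propagation}: Fix $t\ge1$ and $\eps\in(0,1)$. Call an edge \emph{strong} if $c_e>\eps$ and \emph{weak} otherwise. Let $h_\eps(c,m)$ equal $h(c,m)$ for $c>\eps$ and $c$ for $c\le\eps$. Set $m^0_{u\to v}=\infty$ and
\begin{equation}\label{eq:bp}
m^{k+1}_{u\to v}=\sum_{w\ne u,v}h_\eps(c_{uw},m^k_{w\to u}).
\end{equation}
For $e=uv$, let $\bar c_e=\min\{c_e,1/\eps\}$ and
\begin{equation}\label{eq:phat}
\hat D_e=h(m^t_{u\to v},m^t_{v\to u}),\qquad \hat p_e=\one\{c_e>\eps\}\,\frac{\bar c_e}{\bar c_e+\hat D_e}.
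\end{equation}
Form the same three estimators with $\hat p$ in place of $p$.
\end{itemize}
Appendix \ref{app:algo} gives further details and the running times.

\section{Results}

Our results are stated in terms of the limit of $\pi_n$.

\begin{condition}[Convergence of the likelihood ratio]\label{cond}
There is a law $\pi$ on $[0,\infty]$ such that $\pi_n\Rightarrow\pi$.
\end{condition}

The results also hold along subsequences. By compactness, every sequence $(P_n,Q_n)$ has a subsequence that satisfies Condition \ref{cond}. Three examples follow, where $U$ is uniform on $(0,1)$ and $\Phi$ is the standard normal distribution function.
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Model & $P_n$ & $Q_n$ & $\pi$\\
\hline\hline
Bernoulli \cite{cdl} & $\mathrm{Ber}(1)$ & $\mathrm{Ber}(\lambda/n)$ & $\delta_{1/\lambda}$\\
Exponential \cite{mmx25} & mean $\lambda$ & mean $n$ & law of $U/\lambda$\\
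Gaussian & $\mathcal N(\sqrt{2\log n}+z,1)$ & $\mathcal N(0,1)$ & $\Phi(z)\delta_\infty+(1-\Phi(z))\delta_0$\\
\hline
\end{tabular}
\end{center}

Throughout, $c$ denotes a variable with law $\pi$, independent of everything else, and $\gamma=\pi(\{0\})$. Given a random variable $H\in[0,\infty]$, let $C_0$ be an independent variable with
\begin{equation}\label{eq:C0}
\E e^{-sC_0}=\exp\Big(-\E\,\frac{1-e^{-sH}}{H}\Big),\qquad s>0,
\end{equation}
and let $C_1=C_0+H$. The fraction is $s$ at $H=0$ and $0$ at $H=\infty$. Thus $C_0$ is $\Pr[H=0]$ plus the sum of the points of a Poisson process with intensity $\Pr[H\in dx]/x$ on $(0,\infty)$.

\begin{theorem}[Fixed-point equation]\label{thm:fp}
For every law $\pi$ on $[0,\infty]$, exactly one law of $H$ satisfies
\begin{equation}\label{eq:fp}
H\eqd h(c,\,C_0+H).
\end{equation}
\end{theorem}

For this solution let $A=h(C_0',C_1)$, where $C_0'$ is an independent copy of $C_0$.

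To describe the overlap we need the following random tree $\calT$, versions of which appear in \cite{mmx25,cdl}. Its vertices have type 0 or 1, and the root $o$ has type 1. Independently, each vertex has
\begin{enumerate}
\item[(i)] a Poisson(1) number of planted edges to children of type 0;
\item[(ii)] unplanted edges to children of type 1, whose conductances form a Poisson process with intensity $\pi(dx)/x$ on $(0,\infty)$;
\item[(iii)] if it has type 1, one further planted edge to a child of type 1, called its \emph{outgoing} edge.
\end{enumerate}
Planted edges have independent conductances with law $\pi$. Run \eqref{eq:bp} on $\calT$, summing over the neighbors $w\ne v$ of $u$ and adding $\gamma$ to the right-hand side. The messages decrease to limits $C_{u\to v}$ as $t\to\infty$ and $\eps\to0$. Define
\begin{equation}\label{eq:plimit}
p_{uv}=\frac{c_{uv}}{c_{uv}+h(C_{u\to v},C_{v\to u})},
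\end{equation}
and let $\mathcal K_\tau$ be the cluster of $o$ formed by the edges with $p_e>\tau$. The limiting values are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|l|}
\hline
Criterion & Limit\\
\hline\hline
Mean squared error & $\mse(\pi)=\E\big[A/(c+A)\big]$\\
Hamming error & $\ham(\pi)=\E\min\{1,A/c\}$\\
Overlap & $\ov(\pi)=1-\int_0^1\E\big[1/|\mathcal K_\tau|\big]\,d\tau$\\
\hline
\end{tabular}
\end{center}

\subsection{Achievability}

We always take $\eps$ outside the countable set of atoms of $\pi$.

\begin{theorem}[Optimality of belief propagation]\label{thm:ach}
Assume Condition \ref{cond}. There are numbers $\delta(t,\eps)\in[0,1]$, tending to $0$ as $t\to\infty$ and $\eps\to0$, such that
\[
\limsup_{n\to\infty}\frac{\E\|\hat p-p\|^2}{n-1}\le\delta(t,\eps).
\]
The mean squared error, Hamming error and overlap of belief propagation are within $8\sqrt{\delta(t,\eps)}+o(1)$ of $\mse(\pi)$, $\ham(\pi)$ and $\ov(\pi)$ respectively. Those of Bayes estimation converge to these values.
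\end{theorem}

The proofs of Theorems \ref{thm:fp} and \ref{thm:ach} are given in Appendices \ref{app:fp} and \ref{app:ach}.

\subsection{Converse results}

\begin{theorem}[Converse for all estimators]\label{thm:conv}
Assume Condition \ref{cond}. Every estimator has mean squared error at least $\mse(\pi)-o(1)$, Hamming error at least $\ham(\pi)-o(1)$, and overlap at most $\ov(\pi)+o(1)$.
\end{theorem}

\begin{theorem}[Converse for maximum likelihood]\label{thm:ml}
Assume Condition \ref{cond} with $\pi((0,\infty))=1$. Then
\[
\limsup_{n\to\infty}\frac{\E|\TML\cap T|}{n-1}<\ov(\pi).
\]
\end{theorem}

The proofs are given in Appendix \ref{app:conv}. In the exponential model $\TML$ is the minimum spanning tree of \cite{mmx25}, and in the Bernoulli model it is the estimator of \cite{cdl}. So for every $\lambda>0$, a bounded number of rounds of belief propagation improves on these estimators by a linear number of edges.

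\subsection{Dependence on the signal strength}

Let $\pi^\lambda$ be the law of $c/\lambda$. Both the Bernoulli and the exponential model are families of this form.

\begin{theorem}[No phase transition]\label{thm:reg}\leavevmode
\begin{enumerate}
\item[(a)] The functions $\mse$, $\ham$ and $\ov$ are weakly continuous in $\pi$.
\item[(b)] $\ov(\pi)=1$ if and only if $\pi=\delta_\infty$, and $\ov(\pi)=0$ if and only if $\pi=\delta_0$.
\item[(c)] For every $\pi$, the function $\lambda\mapsto\mse(\pi^\lambda)$ is real-analytic on $(0,\infty)$.
\end{enumerate}
\end{theorem}

The proof is given in Appendix \ref{app:gen}. By (a) and compactness, the optimal values are $\mse(\pi_n)+o(1)$, $\ham(\pi_n)+o(1)$ and $\ov(\pi_n)+o(1)$ for \emph{every} sequence $(P_n,Q_n)$, with or without Condition \ref{cond}.

\subsection{Interpretation and intuition behind results}

The remarks in this subsection are not used in the proofs.

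\subsubsection{Why local information suffices}

Shorting together all vertices far from an edge can only decrease its posterior probability. So belief propagation underestimates the marginals, up to a negligible error. The true marginals add up to $n-1$. On $\calT$ the estimates add up to one per vertex in the limit, because the current leaving a vertex is divided among its edges. This leaves no room for a gap between the two.

\subsubsection{Form of the fixed-point equation}

Orient $T$ toward a distant vertex. The message $C_{u\to v}$ acts as the likelihood ratio between ``$u$ points into its own branch'' and ``$u$ points to $v$''. Its laws under the two hypotheses are those of $C_1$ and $C_0$, so the first is the size-biased version of the second. Size-biasing an infinitely divisible variable amounts to adding an independent term (see \cite{agk}). That term is $H$, the conductance through the outgoing edge.

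\subsubsection{Gap between maximum likelihood and Bayes estimation}

Maximum likelihood discards an edge as soon as its ends are joined by a path of better edges, however long that path is. The posterior adds resistances along the path, so a long detour is only weak evidence against the edge. The most probable edge at a vertex can therefore be missing from $\TML$.

\section{Open questions and future work}

Theorem \ref{thm:reg} gives analyticity only for the mean squared error. We do not know whether $\ham(\pi^\lambda)$ and $\ov(\pi^\lambda)$ are analytic, or even differentiable. It would also be interesting to find the rate of convergence in $n$, and the size of the gap in Theorem \ref{thm:ml} for strong signals. Finally, our proof relies on the uniform prior. What is the optimal error when the degrees of the hidden tree follow a prescribed law?

\begin{thebibliography}{99}\small
\bibitem{abalrs} L. Addario-Berry, O. Angel, G. Lugosi, M. Z. R\'acz and T. Schramm. The statistical threshold for planted matchings and spanning trees. arXiv:2602.07669, 2026.
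\bibitem{al} D. Aldous and R. Lyons. Processes on unimodular random networks. \emph{Electron. J. Probab.} 12, 2007.
\bibitem{agk} R. Arratia, L. Goldstein and F. Kochman. Size bias for one and all. \emph{Probab. Surveys} 16, 2019.
\bibitem{bagaria} V. Bagaria, J. Ding, D. Tse, Y. Wu and J. Xu. Hidden Hamiltonian cycle recovery via linear programming. \emph{Oper. Res.} 68, 2020.
\bibitem{blps} I. Benjamini, R. Lyons, Y. Peres and O. Schramm. Uniform spanning forests. \emph{Ann. Probab.} 29, 2001.
\bibitem{cdl} Z. Chen, S. Dhara and A. Lonkar. Improved recovery of planted spanning trees and perfect matchings via noisy maximum likelihood. arXiv:2612.03335, 2026.
\bibitem{chertkov} M. Chertkov, L. Kroc, F. Krzakala, M. Vergassola and L. Zdeborov\'a. Inference in particle tracking experiments by passing messages between images. \emph{PNAS} 107, 2010.
\bibitem{dwxy} J. Ding, Y. Wu, J. Xu and D. Yang. The planted matching problem: sharp threshold and infinite-order phase transition. \emph{Probab. Theory Related Fields} 187, 2023.
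\bibitem{feller} W. Feller. Diffusion processes in genetics. \emph{Proc. Second Berkeley Symposium}, 1951.
\bibitem{gaudio} J. Gaudio, C. Sandon, J. Xu and D. Yang. ``All-something-nothing'' phase transitions in planted $k$-factor recovery. \emph{COLT}, 2025.
\bibitem{grimmett} G. Grimmett. Random labelled trees and their branching networks. \emph{J. Austral. Math. Soc.} 30, 1980.
\bibitem{gk} G. Grimmett and H. Kesten. Random electrical networks on complete graphs II: Proofs. arXiv:math/0107068.
\bibitem{houliu} Z. Hou and J. Liu. Recovery thresholds for hidden weighted sparse graphs. \emph{COLT}, 2026. arXiv:2606.14335.
\bibitem{kras} M. A. Krasnosel'skii. \emph{Positive Solutions of Operator Equations}. Noordhoff, 1964.
\bibitem{kusz} \'A. K\'usz. The local limit of weighted spanning trees on balanced networks. arXiv:2512.25001.
\bibitem{lps} R. Lyons, R. Peled and O. Schramm. Growth of the number of spanning trees of the Erd\H{o}s--R\'enyi giant component. \emph{Combin. Probab. Comput.} 17, 2008.
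\bibitem{lp} R. Lyons and Y. Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.
\bibitem{makowiec} L. Makowiec. Local limits of random spanning trees in random environment. arXiv:2410.16836, 2024.
\bibitem{mmx21} M. Moharrami, C. Moore and J. Xu. The planted matching problem: phase transitions and exact results. \emph{Ann. Appl. Probab.} 31, 2021.
\bibitem{mmx25} M. Moharrami, C. Moore and J. Xu. The planted spanning tree problem. \emph{COLT}, 2025. arXiv:2502.08790.
\bibitem{np} A. Nachmias and Y. Peres. The local limit of uniform spanning trees. \emph{Probab. Theory Related Fields} 182, 2022.
\bibitem{ssz} G. Semerjian, G. Sicuro and L. Zdeborov\'a. Recovery thresholds in the sparse planted matching problem. \emph{Phys. Rev. E} 102, 2020.
\end{thebibliography}

\appendix

\section{Algorithms}\label{app:algo}

\subsection{The posterior as an electrical network}

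The posterior probability of a spanning tree $S$ is proportional to $\prod_{e\in S}c_e$. Let $D_e$ be the effective conductance between the ends of $e$ in the network $K_n-e$. Kirchhoff's formula \cite[Chapter 4]{lp} gives
\begin{equation}\label{eq:kirch}
p_e=\frac{c_e}{c_e+D_e},\qquad\text{and also}\qquad\sum_ep_e=n-1 .
\end{equation}
If $f_e\ge0$ is a function of $W$ and of independent randomness, then
\begin{equation}\label{eq:bayes}
\E\sum_{e\in T}f_e=\E\sum_ep_ef_e .
\end{equation}
The optimality of the three Bayes estimators follows by conditioning on $W$. Orient $T$ toward vertex $n$, and let $e_1$ be the outgoing edge of vertex 1. If $f$ is equivariant under relabeling of the vertices, both sides of \eqref{eq:bayes} equal $(n-1)\E f_{e_1}$.

For a vector $q$ with entries in $[0,1]$, let $r(q)$ be the maximum of $\sum_{e\in S}q_e$ over spanning trees $S$. Let $E_\tau(q)=\{e:q_e>\tau\}$, and let $k(F)$ be the number of components of the spanning subgraph with edge set $F$. Then
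\begin{equation}\label{eq:rank}
\sum_{e\in S}q_e=\int_0^1\big(n-k(S\cap E_\tau(q))\big)d\tau,\qquad r(q)=\int_0^1\big(n-k(E_\tau(q))\big)d\tau .
\end{equation}
The second formula holds because the greedy tree contains a maximal forest of every $E_\tau(q)$. By Cauchy--Schwarz, replacing $q$ by $q'$ changes each left-hand side by at most $\sqrt{n-1}\,\|q-q'\|$.

\subsection{Computational complexity}

The vector $p$ is obtained in $O(n^3)$ operations by inverting a Laplacian. Belief propagation needs messages only along strong edges, of which there are $O(n/\eps)$ in expectation. After one pass over the input to add up the weak conductances at each vertex, it computes $\hat p$ in $O(tn/\eps)$ expected operations.

\section{The fixed-point equation}\label{app:fp}

\subsection{Messages on the limiting tree}

The unplanted conductances at a vertex of $\calT$ have a finite sum almost surely, since $\int\min\{x,1\}\,\pi(dx)/x\le1$. We have $h(c,m)\le h_\eps(c,m)\le c$, and $h_\eps$ is nondecreasing in $m$ and in $\eps$. So the messages decrease as $t$ increases and $\eps$ decreases, and dominated convergence gives
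\begin{equation}\label{eq:rec}
C_{u\to v}=\gamma+\sum_{w\sim u,\ w\ne v}h(c_{uw},C_{w\to u}).
\end{equation}

Critical branching processes die out. Hence deleting a planted edge $uv$ leaves one of its ends, say $u$, in a finite planted component. Applying \eqref{eq:rec} and $h(c,y)\le\min\{c,y\}$ over this component shows that $C_{u\to v}<\infty$. An edge of zero conductance occurs only if $\gamma>0$, and then all messages are positive. Therefore \eqref{eq:plimit} is well defined. If $\hat p$ is defined on $\calT$ by \eqref{eq:phat}, then on every edge
\begin{equation}\label{eq:mono}
\hat p_e\uparrow p_e\qquad\text{as }t\to\infty,\ \eps\to0 .
\end{equation}

Let $C_i^\star$ be the limiting message that a child of type $i$ sends to its parent. By \eqref{eq:rec}, the pair $(C_0^\star,C_1^\star)$ solves the system
\begin{equation}\label{eq:R}
C_0\eqd\gamma+\sum_{i=1}^Nh(c_i,C_{0,i})+\sum_jh(x_j,C_{1,j}),\qquad C_1\eqd C_0+h(c,C_1').
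\end{equation}
Here $N$ is Poisson(1), the $c_i$ have law $\pi$, the $x_j$ are the points of the process in (ii), and the variables on each right-hand side are independent copies. Since the messages start from $\infty$, induction on $t$ shows that $(C_0^\star,C_1^\star)$ stochastically dominates, in each coordinate, every solution of \eqref{eq:R}.

\subsection{Existence and uniqueness}

Call a solution of \eqref{eq:R} \emph{admissible} if $C_0<\infty$ and $0<C_1<\infty$ almost surely. Write $A=h(C_0,C_1)$ and $B=h(C_1,C_1')$, with independent arguments. We use the identities
\begin{equation}\label{eq:alg}
\frac{h(c,y)}{x+h(c,y)}+\frac{h(c,x)}{y+h(c,x)}=\frac{c}{c+h(x,y)},\qquad
\frac{h(x,y)}{c+h(x,y)}=\frac{y}{c+y}\cdot\frac{x}{x+h(c,y)},
\end{equation}
which follow by putting each side over the denominator $cx+cy+xy$.

\begin{lemma}[Balance]\label{lem:bal}
Every admissible solution satisfies
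\begin{equation}\label{eq:bal}
\E\frac{c}{c+A}+\frac12\,\E\frac1{c+B}=1 .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:R}, $C_1$ is the sum of $\gamma$ and one term for each edge of kinds (i)--(iii). Divide this decomposition by $C_1$ and take expectations. The Mecke formula for Poisson processes gives
\[
1=\E\frac{h(c,C_1)}{C_0+h(c,C_1)}+\E\frac{h(c,C_0)}{C_1+h(c,C_0)}
+\int_{(0,\infty)}\frac{\pi(dx)}x\,\E\frac{h(x,C_1')}{C_1+h(x,C_1')}+\gamma\,\E\frac1{C_1},
\]
with $C_0,C_1,C_1'$ independent. By \eqref{eq:alg}, the first two terms add up to $\E[c/(c+A)]$. By \eqref{eq:alg} and the symmetry between $C_1$ and $C_1'$, the third is $\frac12\E[(c+B)^{-1};c>0]$. The fourth is $\frac12\E[(c+B)^{-1};c=0]$, because $1/B=1/C_1+1/C_1'$.
\end{proof}

\begin{lemma}\label{lem:uniq}
Let $\pi\ne\delta_\infty$. Then \eqref{eq:fp} has exactly one solution. The associated pair $(C_0,C_1)$ has the laws of $(C_0^\star,C_1^\star)$ and is the only admissible solution of \eqref{eq:R}. Moreover,
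\begin{equation}\label{eq:size}
\E C_0=1,\qquad \E f(C_1)=\E[C_0f(C_0)]\ \text{ for } f\ge0,\qquad \E C_1<\infty .
\end{equation}
\end{lemma}
\begin{proof}
\emph{Existence.} The function $(1-e^{-sx})/x$ is continuous on $[0,\infty]$ and at most $s$. So the law of $C_0$ in \eqref{eq:C0} depends continuously on the law of $H$, and so does the law of $h(c,C_0+H)$. The laws on $[0,\infty]$ form a compact convex set, and the Schauder--Tychonoff theorem gives a solution of \eqref{eq:fp}.

\emph{Every solution gives an admissible pair.} Since $C_0<\infty$, we have $\Pr[H=\infty]=\pi(\{\infty\})\Pr[H=\infty]$, so $H<\infty$. Differentiating \eqref{eq:C0} gives
\[
\E[C_0e^{-sC_0}]=\E e^{-sH}\,\E e^{-sC_0}=\E e^{-sC_1}.
\]
This proves the first two claims of \eqref{eq:size}, and shows that $C_1>0$. Now write $H=h(c,C_1)$, so that $1/H=1/C_1+1/c$. Using \eqref{eq:size} on the term with $1/C_1$, we get
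\[
\E\frac{1-e^{-sH}}H=\gamma s+\E\big[1-e^{-sh(c,C_0)}\big]+\int_{(0,\infty)}\frac{\pi(dx)}x\,\E\big[1-e^{-sh(x,C_1)}\big].
\]
The right-hand side is the Laplace exponent of the first sum in \eqref{eq:R}. The second equation of \eqref{eq:R} is \eqref{eq:fp}.

For the last claim of \eqref{eq:size}, choose $L$ with $\kappa=\Pr[c>L]<1$. For every $R>0$, \eqref{eq:fp} gives $\E\min\{H,R\}\le L+\kappa(1+\E\min\{H,R\})$. Hence $\E H<\infty$.

\emph{Uniqueness.} The pair $(C_0^\star,C_1^\star)$ dominates the solution just found, so $C_1^\star>0$. We saw that $C_0^\star<\infty$, and then $\Pr[C_1^\star=\infty]=\pi(\{\infty\})\Pr[C_1^\star=\infty]$ forces $C_1^\star<\infty$. So this pair is admissible.

Take any admissible solution, and couple it below the starred one. Both satisfy \eqref{eq:bal}, whose two terms are nonincreasing in $A$ and $B$ respectively. Hence $\E(c+B)^{-1}=\E(c+B^\star)^{-1}<\infty$. As $c$ is finite with positive probability, $B=B^\star$ almost surely, and so $C_1=C_1^\star$. The law of $C_1$ determines that of $H\eqd h(c,C_1)$. It also determines that of $C_0$, by taking Laplace transforms in the second equation of \eqref{eq:R}.
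\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fp}]
Only $\pi=\delta_\infty$ remains. Then \eqref{eq:fp} reads $H\eqd C_0+H$. If $H$ were finite with positive probability, Laplace transforms would give $C_0=0$, contradicting \eqref{eq:C0}. So the only solution is $H=\infty$, with $(C_0,C_1)=(0,\infty)$. This is again the starred pair, and \eqref{eq:bal} holds with $A=0$.
\end{proof}

Thus, for every $\pi$, the starred pair satisfies \eqref{eq:bal}, and the outgoing edge $e_o$ of the root has $p_{e_o}\eqd c/(c+A)$.

\section{Achievability proofs}\label{app:ach}

We use Lemmas \ref{lem:local} and \ref{lem:short} of Appendix \ref{app:comb}. On $\calT$, let
\[
\alpha=\E p_{e_o}=\E\frac c{c+A},\qquad\delta(t,\eps)=\alpha-\E\hat p_{e_o}.
\]
By \eqref{eq:mono}, $\delta(t,\eps)\downarrow0$.

\begin{lemma}\label{lem:key}
For fixed $t$ and $\eps$, we have $\E|p_{e_1}-\hat p_{e_1}|\to\delta(t,\eps)$ and $\limsup_n\frac1{n-1}\E\|p-\hat p\|^2\le\delta(t,\eps)$.
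\end{lemma}
\begin{proof}
By Lemma \ref{lem:short} and \eqref{eq:kirch}, every strong edge at vertex 1 satisfies $p_e\ge\hat p_e-o_P(1)/\eps$. Weak edges have $\hat p_e=0$. The number of strong edges at vertex 1 is at most $1+\mathrm{Bin}(n-2,1/n)+\mathrm{Bin}(n,1/(n\eps))$, which is uniformly integrable. Therefore
\begin{equation}\label{eq:oneside}
\E\sum_{e\ni1}(\hat p_e-p_e)^+\to0 .
\end{equation}
Lemma \ref{lem:local} gives $\hat p_{e_1}\Rightarrow\hat p_{e_o}$. So $\liminf\E p_{e_1}\ge\alpha-\delta(t,\eps)$ for all $t$ and $\eps$, and hence $\liminf\E p_{e_1}\ge\alpha$.

For the reverse inequality we count the unplanted edges. Let $B_n$ have the law of $D_{12}$ given $12\notin T$, and let $c^{(n)}\sim\pi_n$ be independent of it. Given $12\notin T$, the conductance $c_{12}$ is independent of $D_{12}$, so
\[
\E[p_{12}\mid12\notin T]=\int\frac{\pi_n(dx)}{nx}\,\E\frac x{x+B_n}=\frac1n\,\E\frac1{c^{(n)}+B_n}.
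\]
There are $(n-1)(n-2)/2$ unplanted edges. Dividing $\E\sum_ep_e=n-1$ by $n-1$ gives
\begin{equation}\label{eq:foster}
\E p_{e_1}+\frac{n-2}{2n}\,\E\frac1{c^{(n)}+B_n}=1 .
\end{equation}
The event $12\notin T$ has probability $1-2/n$, and $D_{12}\le\hat D_{12}+o_P(1)$ by Lemma \ref{lem:short}. By Lemma \ref{lem:local}, $\hat D_{12}$ converges in law to the series conductance of two independent messages of type 1 with parameters $(t,\eps)$. These decrease to $C_1^\star$. Fatou's lemma and monotone convergence give
\[
\liminf_n\E\frac1{c^{(n)}+B_n}\ge\E\frac1{c+B}.
\]
Comparing \eqref{eq:foster} with \eqref{eq:bal}, we get $\limsup\E p_{e_1}\le\alpha$. So $\E p_{e_1}\to\alpha$, and \eqref{eq:oneside} gives the first claim.

For the second claim, note that $(p_e-\hat p_e)^2\le p_e|p_e-\hat p_e|+(\hat p_e-p_e)^+$. Sum over $e$, and apply \eqref{eq:bayes} to the first term and \eqref{eq:oneside} to the second.
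\end{proof}

\begin{lemma}\label{lem:bayes}
The mean squared error, Hamming error and overlap of Bayes estimation converge to $\mse(\pi)$, $\ham(\pi)$ and $\ov(\pi)$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:key} and \eqref{eq:mono} give $p_{e_1}\Rightarrow c/(c+A)$. By \eqref{eq:bayes}, the two errors are
\[
\frac{\E\sum_ep_e(1-p_e)}{n-1}=\E[1-p_{e_1}],\qquad
\frac{\E\sum_e\min\{p_e,1-p_e\}}{n-1}=\E\min\Big\{1,\frac{1-p_{e_1}}{p_{e_1}}\Big\}.
\]
Both are expectations of bounded continuous functions of $p_{e_1}$, so they have the stated limits.

The optimal overlap is $\E r(p)/(n-1)$. By Lemma \ref{lem:key}, it is within $\sqrt{\delta(t,\eps)}+o(1)$ of $\E r(\hat p)/(n-1)$. Next, $\frac1n\E k(E_\tau(\hat p))$ is the expected reciprocal size of the cluster of vertex 1 in $E_\tau(\hat p)$. Up to an error $1/L$, this reciprocal is determined by the marked ball of radius $L+t+1$ in Lemma \ref{lem:local}. So for all but countably many $\tau$, the expectation converges to $\E[1/|\hat{\mathcal K}_\tau|]$, where $\hat{\mathcal K}_\tau$ is the cluster of $o$ defined by $\hat p$ on $\calT$. By \eqref{eq:rank},
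\[
\frac{\E r(\hat p)}{n-1}\to1-\int_0^1\E\big[1/|\hat{\mathcal K}_\tau|\big]d\tau .
\]
Finally, \eqref{eq:mono} gives $\hat{\mathcal K}_\tau\uparrow\mathcal K_\tau$, so the right-hand side tends to $\ov(\pi)$ as $t\to\infty$ and $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ach}]
Let $d=\hat p-p$. We bound the unnormalized loss of belief propagation relative to Bayes estimation, given $W$. For the squared error it is $\|d\|^2$. For the overlap it is at most $2\sqrt{n-1}\,\|d\|$.

For the Hamming error, an edge on which the two estimators disagree costs $|2p_e-1|\le2|d_e|$, and it satisfies $1\le2(p_e+|d_e|)$. Since $\|p\|^2\le n-1$, the total cost is at most $4\sqrt{n-1}\,\|d\|+4\|d\|^2$. Now apply Lemmas \ref{lem:key} and \ref{lem:bayes}.
\end{proof}

\section{Converse proofs}\label{app:conv}

Theorem \ref{thm:conv} follows from Lemma \ref{lem:bayes}, because Bayes estimation is optimal for every $n$.

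\begin{proof}[Proof of Theorem \ref{thm:ml}]
Let $U_e$ be the tie-breaking labels, and put $V_e=\pi_n([0,c_e))+U_e\,\pi_n(\{c_e\})$. Then $\TML$ is the greedy tree in decreasing order of $V_e$. On a planted edge, $V_e$ is uniform and $c_e=F_n^{-1}(V_e)$, where $F_n^{-1}$ is the quantile function of $\pi_n$. So the pair $(c_e,V_e)$ converges in law to $(F^{-1}(V),V)$, where $F^{-1}$ is the quantile function of $\pi$ and $V$ is uniform. Lemma \ref{lem:local} holds, with the same proof, when edges also carry the marks $V_e$. On $\calT$, the marks of the unplanted edges at a vertex have intensity $dv/F^{-1}(v)$.

Choose $v_0\in(0,1)$ with $1-v_0+\int_{v_0}^1dv/F^{-1}(v)>1$. Call an edge \emph{early} if $V_e>v_0$, and \emph{late} otherwise. Call a vertex of type 1 in $\calT$ \emph{good} if it starts an infinite descending path of early edges through vertices of type 1. By the choice of $v_0$, this has positive probability.

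\emph{Step 1: good vertices can send small messages.} Let $a<\infty$ be the essential infimum of the message that a good vertex sends to its parent. Since $\gamma=0$, we have $\Pr[C_0<\eta]>0$ for every $\eta>0$. Fix $L<\infty$ such that a planted edge is early with conductance at most $L$ with positive probability. If the outgoing edge of a vertex is of this kind and leads to a good vertex, then the vertex is itself good. The second equation of \eqref{eq:R} gives $a\le\eta+h(L,a+\eta)$ for all $\eta>0$. So $a\le h(L,a)$, which forces $a=0$.

\emph{Step 2: a local configuration.} Let $\mathcal E$ be the event that $o$ has no children of type 0 and has at least two unplanted edges, one of which is early and leads to a good vertex. It has positive probability. For each unplanted neighbor $v$ of $o$, let $H_v=h(c_{ov},C_{v\to o})$, and let $S$ be the sum of these terms. By \eqref{eq:alg},
\[
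1-p_{ov}\ \ge\ \Delta:=\inf_{v'}\ \frac{C_{v'\to o}}{c_{ov'}+C_{v'\to o}}\cdot\frac{S-H_{v'}}S,
\]
where the infimum is over the unplanted neighbors. By Markov's inequality and \eqref{eq:size}, the expected number of these with $C_{v'\to o}<c_{ov'}$ is
\[
\int\frac{\pi(dx)}x\Pr[C_1<x]\le\E\frac1{C_1}\le1 .
\]
Also $\max_vH_v<S$ on $\mathcal E$. So $\Delta>0$ almost surely on $\mathcal E$, and we can fix $\eta>0$ with $\Pr[\mathcal E,\ \Delta>3\eta]>0$.

The outgoing edge $e_o=ow$ and the subtree of $w$ are independent of this event. By Step 1, with positive probability $e_o$ is late, $w$ is good and $C_{w\to o}<\eta\,c_{e_o}$. In that case $1-p_{e_o}\le C_{w\to o}/c_{e_o}<\eta$. Hence the following event has some probability $\theta>0$:
\begin{quote}
$e_o$ is late, both of its ends lie in infinite clusters of early edges, $p_{e_o}>1-\eta$, and all other edges at $o$ have $p_e<1-3\eta$.
\end{quote}
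By \eqref{eq:mono}, the same event with $\hat p$ in place of $p$ has probability at least $\theta/2$ once $t$ is large and $\eps$ is small. We also take $\eps<F^{-1}(v_0)$, so that early edges are strong for large $n$.

\emph{Step 3: the finite graph.} Fix $L$. Call a vertex $u$ of $K_n$ \emph{bad} if it has a late edge $f$ such that $\hat p_f>1-\eta$, all other edges at $u$ have $\hat p_e<1-2\eta$, and both ends of $f$ lie in early clusters with more than $L$ vertices. This is a local condition defined by strict inequalities. By Lemma \ref{lem:local}, the expected number of bad vertices is at least $(\theta/2-o(1))n$.

The greedy tree contains a spanning tree of every early cluster, so its late edges form a forest on the set of these clusters. Hence at most $n/L$ of its late edges join two clusters with more than $L$ vertices. So all but $2n/L$ of the bad vertices have $f\notin\TML$.

For $\tau\in(1-2\eta,1-\eta)$, each such vertex is isolated in $\TML\cap E_\tau(\hat p)$ but not in $E_\tau(\hat p)$. A component of $E_\tau(\hat p)$ that contains $j\ge1$ of them therefore splits into at least $\max\{j,2\}\ge1+j/2$ components. By \eqref{eq:rank}, and letting $L\to\infty$,
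\[
\liminf_n\frac1n\,\E\Big[r(\hat p)-\sum_{e\in\TML}\hat p_e\Big]\ge\frac{\eta\theta}4 .
\]
Replacing $\hat p$ by $p$ costs at most $2\sqrt{\delta(t,\eps)}$, and $\eta$ and $\theta$ do not depend on $(t,\eps)$. By \eqref{eq:bayes} and Lemma \ref{lem:bayes}, the overlap of $\TML$ is at most $\ov(\pi)-\eta\theta/4+o(1)$.
\end{proof}

\section{Combinatorial analysis}\label{app:comb}

Fix $\eps$. Let $G$ be the graph of all edges that are planted or strong. Mark each of its edges with $c_e$ and with whether it is planted, and orient the planted edges toward vertex $n$. Mark each vertex $u$ with $g_u=\sum_{e\ni u,\,e\notin G}c_e$.

Let $\calT^\eps$ be the component of $o$ in $\calT$ after the weak unplanted edges are deleted. There, $g_u$ is $\gamma$ plus the conductance deleted at $u$. Edges of kind (i) point to the parent, and edges of kind (iii) point to the child.

The next lemma extends the local limits of \cite{grimmett,mmx25,cdl} to Condition \ref{cond}.

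\begin{lemma}[Local limit]\label{lem:local}
Fix $r$. With probability $1-o(1)$, the balls of radius $r$ in $G$ around vertices 1 and 2 are disjoint trees, and $G$ has no further edge with both ends in their union. The two marked balls converge jointly in law to independent copies of the ball of radius $r$ in $\calT^\eps$. The edges outside $G$ with both ends in the union have total conductance $o_P(1)$.
\end{lemma}
\begin{proof}
We first consider $T$ alone. Let $F$ be a fixed forest on $m$ vertices other than $n$, with $k$ components. Declare $j$ of its vertices interior, and choose a non-interior exit vertex in each component. We count the spanning trees that contain $F$, have no other edge at an interior vertex, and in which each component is left toward $n$ through its exit.

Contract each component to a vertex whose weight is its number of non-interior vertices, and give the remaining vertices weight 1. Cayley's formula states that, on $N$ weighted vertices, the sum of $\prod_{v\ne\rho}w_{\mathrm{parent}(v)}$ over trees rooted at $\rho$ is $w_\rho(\sum_vw_v)^{N-2}$. So the count is $(n-j)^{n-m+k-2}$, and the probability of the event is
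\[
(1+o(1))\,e^{-j}\,n^{-(m-k)}.
\]

Apply this to possible balls around $k$ fixed vertices, with the vertices not on the boundary as the interior. There are $(1+o(1))n^{m-k}$ ways to label the other vertices. Ordering the incoming children at random, we find that each interior vertex with $i$ such children contributes a factor $e^{-1}/i!$. These are the probabilities for $k$ independent balls in the planted component of $o$ in $\calT$, and they sum to 1. So the $k$ balls are asymptotically disjoint and independent, with convergence in total variation.

Now draw unplanted conductances on all of $K_n$ independently of $T$, and overwrite them on $T$. Reveal the $T$-balls of radius $r+1$ around 1 and 2, and then the strong unplanted edges at the vertices found. At each vertex, their conductances are close in total variation to a Poisson process with intensity $\pi_n(dx)/x$ on $(\eps,\infty)$. This intensity has mass at most $1/\eps$ and converges weakly to $\pi(dx)/x$. The other ends of these edges are uniform and independent of $T$. So with probability $1-o(1)$ they are new, and by the first part their $T$-balls are new independent copies. Repeat this $r+1$ times. The number of vertices revealed is tight, and the planted conductances are independent with law $\pi_n\Rightarrow\pi$. This proves the claims about $G$ and its edge marks.

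Given the exploration, the remaining edges at vertices of the two balls are independent and conditioned to be weak. Each has mean conductance at most $(1+o(1))/n$, which proves the last claim. After discarding the edges between revealed vertices, the marks $g_u$ are independent, and
\[
\E e^{-sg_u}=\Big(1-\frac{1+o(1)}n\int_{(0,\eps]}\frac{1-e^{-sx}}x\,\pi_n(dx)\Big)^{n-O(1)}
\to\exp\Big(-\int_{[0,\eps]}\frac{1-e^{-sx}}x\,\pi(dx)\Big).
\]
The limit is the Laplace transform of the mark in $\calT^\eps$.
\end{proof}

For an edge $uv$ of $G$, the recursion \eqref{eq:bp} is $g_u$ plus a sum over the other neighbors of $u$ in $G$. For the pair $12$ the same holds up to the term $c_{12}=o_P(1)$. So the messages and $\hat p$ are continuous functions of the marks in a bounded ball, except where a conductance equals $\eps$. They therefore converge in law, jointly with the balls, to their counterparts on $\calT$.

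\begin{lemma}[Shorting]\label{lem:short}
Fix $t$ and $\eps$. Then $D_e\le\hat D_e+o_P(1)$, simultaneously for $e=12$ and for all edges $e$ of $G$ at vertex 1.
\end{lemma}
\begin{proof}
Work on the event of Lemma \ref{lem:local} with $r=t+1$, and let $e=uv$. Let $S$ be the set of vertices joined to $u$ or $v$ by a path of fewer than $t$ strong edges other than $e$. The strong edges other than $e$ form two disjoint trees on $S$.

Build an auxiliary network on $S$ and one ground vertex. Keep the two trees. For each $x\in S$, replace every other edge at $x$, except $e$, by an edge of the same conductance from $x$ to the ground. By the series and parallel laws, the effective conductance between $u$ and $v$ in this network is $h(m^t_{u\to v},m^t_{v\to u})=\hat D_e$.

By Dirichlet's principle \cite[Chapter 2]{lp}, effective conductance is the minimum of $\sum c_{xy}(\varphi(x)-\varphi(y))^2$ over potentials with $\varphi(u)=1$ and $\varphi(v)=0$. Take a minimizer with values in $[0,1]$ for the auxiliary network, and extend it to $K_n$ by the ground value. Its energy in $K_n-e$ is at most $\hat D_e$ plus the total conductance of the weak edges other than $e$ inside $S$. None of these edges is planted, since $G$ has no further edge in the balls. So their total conductance is $o_P(1)$ by Lemma \ref{lem:local}.
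\end{proof}

\section{Generating function}\label{app:gen}

\subsection{Continuity and the extreme cases}

\begin{proof}[Proof of Theorem \ref{thm:reg}(a) and (b)]
Every $\pi$ arises in Condition \ref{cond}. Indeed, let $P_n$ be the law of $c$ clipped to $[1/n,n]$, and let $Q_n(dx)=P_n(dx)/(nx)$, with the remaining mass at 0. Then $\pi_n=P_n$.

Given $\pi^{(k)}\Rightarrow\pi$, choose increasing sizes $n_k$ such that the model built from $\pi^{(k)}$ has $\pi_{n_k}$ within $1/k$ of $\pi^{(k)}$ in a metric for weak convergence, and has its three optimal values within $1/k$ of their limits. These models satisfy Condition \ref{cond} with limit $\pi$ along $(n_k)$. Lemma \ref{lem:bayes} gives (a).

A sample from the posterior has overlap $\E\|p\|^2/(n-1)$, which tends to $1-\mse(\pi)$. Together with Cauchy--Schwarz, this gives
\[
1-\mse(\pi)\le\ov(\pi)\le\sqrt{1-\mse(\pi)}.
\]
Since $A<\infty$, we have $\mse(\pi)=1$ only for $\pi=\delta_0$, and this law has $A=1/2$ and $\mse=1$. If $\pi\ne\delta_\infty$, then $\Pr[A>0]>0$ by \eqref{eq:size}, so $\mse(\pi)>0$. Finally $\mse(\delta_\infty)=0$. This gives (b).
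\end{proof}

\subsection{Analyticity}

We turn \eqref{eq:R} into an equation for Laplace transforms with positive kernels, and obtain a contraction from concavity in the manner of \cite{kras}. For the number of spanning trees of an unplanted Erd\H{o}s--R\'enyi graph, a related smoothness result was proved by other means in \cite{lps}.

\begin{proof}[Proof of Theorem \ref{thm:reg}(c)]
If $\pi((0,\infty))=0$, then $\pi^\lambda=\pi$ and there is nothing to prove. Otherwise, multiply all conductances of the model $\pi^\lambda$ by $\lambda$. This does not change $\mse$. Planted conductances now have law $\pi$, while $\gamma$ and the unplanted intensity are multiplied by $\lambda$. In these units $\E C_0=\lambda$.

\emph{Step 1: the transformed equation.} For $x\in(0,\infty)$, let $\xi_{s,x}$ be the sum of a Poisson$(sx)$ number of independent exponential variables with mean $1/x$. This is a transition of Feller's branching diffusion \cite{feller}. Put $\xi_{s,0}=0$ and $\xi_{s,\infty}=s$. Then $\E e^{-y\xi_{s,x}}=e^{-sh(x,y)}$. Define
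\[
\M f(s)=\int_{[0,\infty]}\pi(dx)\,\E f(\xi_{s,x}),\qquad \J f(s)=\int_{(0,\infty)}\frac{\pi(dx)}x\,\E f(\xi_{s,x}).
\]
In terms of $a(s)=1-\E e^{-sC_0}$ and $b(s)=1-\E e^{-sC_1}$, the system \eqref{eq:R} becomes $(a,b)=\Psi_\lambda(a,b)$, where
\[
\Psi_\lambda(a,b)=\big(1-e^{-u},\ 1-e^{-u}+e^{-u}\M b\big),\qquad u=\lambda\gamma s+\M a+\lambda\J b .
\]
Fix $\lambda_0>0$, and let $z=(a_0,b_0)$ and $u_0$ correspond to its admissible solution. Let $w(s)=\min\{s,1\}$. The functions $a_0$ and $b_0$ are concave, nonzero and bounded, and they have finite slope at 0 by \eqref{eq:size}. So both lie between positive multiples of $w$.

Let $X$ be the Banach space of pairs $(f,g)$ of complex Borel functions on $[0,\infty)$, whose norm is the least $R$ with $|f|\le Ra_0$ and $|g|\le Rb_0$. The function $u$ is a continuous polynomial in $(\lambda,a,b)\in\mathbb C\times X$, with values in the space normed by $\sup|u|/u_0$. If $|u-u_0|\le\rho u_0$, then for $k\ge1$
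\[
\Big|e^{-u_0}\frac{(u-u_0)^k}{k!}\Big|\le\rho^k\,\frac{u_0^ke^{-u_0}}{k!}\le\rho^ka_0 .
\]
Also $a_0\le b_0$ and $\M b_0\le b_0$. Hence $\Psi$ is a holomorphic map into $X$ near $(\lambda_0,z)$.

\emph{Step 2: contraction.} The derivative of $\Psi_{\lambda_0}$ at $z$ is the positive operator
\[
\mathsf L(f,g)=e^{-u_0}\big(v,\ (1-\M b_0)v+\M g\big),\qquad v=\M f+\lambda_0\J g .
\]
For $(f,g)=z$ we have $0\le v\le u_0$. So both coordinates of $z-\mathsf Lz$ are at least $1-e^{-u_0}-u_0e^{-u_0}$. Since $u_0\ge a_0$, this is at least $\eta w^2$ for some $\eta>0$.

Both coordinates of $\mathsf L(w^2,w^2)$ are at least $e^{-u_0}\M(w^2)$. For $s\le1$, keeping only the event that $\xi_{s,x}$ has exactly one term and that this term exceeds 1, we get
\[
\M(w^2)(s)\ge s\int_{(0,\infty)}xe^{-2x}\,\pi(dx).
\]
For $s\ge1$ we have $w^2=w$. Therefore both coordinates of
\[
z-\mathsf L^2z=(z-\mathsf Lz)+\mathsf L(z-\mathsf Lz)
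\]
are at least a positive multiple of $w$. So $\mathsf L^2z\le(1-\eta')z$ for some $\eta'>0$, and positivity gives $\|\mathsf L^2\|<1$.

In an equivalent norm, $\|\mathsf L\|<1$. Thus there are a small closed ball around $z$ and a complex disk around $\lambda_0$ such that, for $\lambda$ in the disk, $\Psi_\lambda$ is a uniform contraction of the ball into itself, with $|u-u_0|\le u_0/4$ throughout. The iterates $\Psi_\lambda^k(z)$ converge uniformly to a fixed point $(a_\lambda,b_\lambda)$ that is holomorphic in $\lambda$.

For real $\lambda$, each iterate is one minus the Laplace transform of a pair of laws on $[0,\infty)$. The same holds for the limit, because it is $O(s)$ near 0. The limit solves \eqref{eq:R}, and $a_\lambda\not\equiv0$ since the ball is small. If $\gamma>0$, then $C_1>0$. If $\gamma=0$, then $\Pr[C_1=0]=\Pr[C_0=0]\Pr[C_1=0]$, so again $C_1>0$. Hence the limit is the admissible solution of Lemma \ref{lem:uniq}.

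\emph{Step 3: the error as an integral.} Let $f_\lambda=1-b_\lambda$. Define $\M^+$ like $\M$, but with an additional independent exponential variable of mean $1/x$ added to $\xi_{s,x}$, and with the integral restricted to $x\in(0,\infty]$. For $c>0$, this variable multiplies $e^{-sh(c,y)}$ by $c/(c+y)$. By \eqref{eq:alg} and \eqref{eq:size}, with $C_0$ and $C_1$ independent,
\begin{align}
\mse(\pi^\lambda)&=\int_0^\infty\E\big[C_0e^{-sC_0}\big]\,\E\Big[\frac{C_1}{c+C_1}e^{-sh(c,C_1)}\Big]ds\notag\\
&=\lambda\int_0^\infty f_\lambda(s)\,(\M-\M^+)f_\lambda(s)\,ds .\label{eq:int}
\end{align}
The integrand is holomorphic in $\lambda$, and it remains to dominate it.

Let $f_0=1-b_0$ and $\phi=\M f_0$, so that $f_0=e^{-u_0}\phi$. One iteration of $\Psi_\lambda$ replaces $f=1-b$ by $e^{-u}\M f$. If $|f|\le f_0^{3/4}$, Jensen's inequality gives
\[
|e^{-u}\M f|\le e^{-3u_0/4}\phi^{3/4}=f_0^{3/4}.
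\]
By induction, $|f_\lambda|\le f_0^{3/4}$ on the whole disk. Since $f_0$ is decreasing, both $|\M f_\lambda|$ and $|\M^+f_\lambda|$ are at most $\phi^{3/4}$.

Finally, \eqref{eq:C0} gives $u_0'=\lambda_0\phi$ in the present units. As $\phi$ is decreasing, $u_0(s)\ge\lambda_0s\phi(s)$. Using $y^2e^{-y}\le1$, the integrand of \eqref{eq:int} is bounded in absolute value by
\[
2\big(\phi^2e^{-\lambda_0s\phi}\big)^{3/4}\le2\min\big\{1,(\lambda_0s)^{-3/2}\big\}.
\]
This bound is integrable and does not depend on $\lambda$. So \eqref{eq:int} extends holomorphically to the disk around $\lambda_0$.
\end{proof}

\end{document}
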